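# A volume formula for convolution powers on groups of polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a probability measure $\mu$ on a group of polynomial growth we attach a function $V(t)$, the least volume of a convex body in the Mal'cev Lie algebra that satisfies a truncated moment condition. If $\mu$ is symmetric or aperiodic, we prove that $\max_g\mu^{(n)}(g)\asymp 1/V(n)$ if and only if $V$ is doubling. No moment, centring or pointwise assumption is made. We deduce a necessary and sufficient condition for stable-like decay, in place of the sufficient conditions of Saloff-Coste and Zhang. We also settle three problems they left open: the index $\alpha=2$, non-symmetric measures, and the converse of their comparison theorem for Dirichlet forms on nilpotent groups.

## 1. Introduction

Throughout, $G$ is an infinite finitely generated group of polynomial growth of degree $d$, with word length $|\cdot|$, and $\mu$ is a probability measure whose support generates $G$. Put
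$$\Phi(n)=\max_g\mu^{(n)}(g),\qquad \mathcal E_\mu(f)=\tfrac12\sum_{g,h}|f(gh)-f(g)|^2\mu(h),\qquad \rho_\mu(h)=\sup_{0\ne f\in L^2(G)}\frac{\|f(\cdot\,h)-f\|_2^2}{\mathcal E_\mu(f)} .$$
The function $\Phi$ is nonincreasing, and $\Phi(2n)=\mu^{(2n)}(e)$ when $\mu$ is symmetric. The number $\rho_\mu(h)$ is the best constant in the pseudo-Poincaré inequality. Let $\mu_\alpha$ be the probability measure proportional to $(1+|g|)^{-d-\alpha}$.

### 1.1 Known results

Saloff-Coste and Zhang [SZ1, Theorem 1.3] prove $\Phi(n)\le Cn^{-d/\alpha}$, for $0<\alpha<2$, when $\mu$ is symmetric and satisfies the following condition.

> $(\mathcal L_\alpha)$: for some $A>1$ there are sets $M_k$ with $|M_k|\ge cA^{kd}$ on which $|g|\asymp A^k$ and $\mu(g)\ge cA^{-k(d+\alpha)}$.

They obtain $\rho_\mu(h)\le C|h|^\alpha$ for a positive proportion of elements $h$, and for all $h$ when the $M_k$ are balls. They also treat coordinate-wise measures, which are symmetrized images of $\psi(a)\asymp(1+\|a\|)^{-k-\alpha}$ under $a\mapsto s_1^{a_1}\cdots s_k^{a_k}$, and convex combinations, extending [SZh1, CKSWZ]. The matching lower bound for symmetric measures with a weak $\alpha$-moment comes from [BS, SZh2]. In [SZ1, §3.2] they note that their method fails at $\alpha=2$, and they pose the non-symmetric lower bound as an open question.

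Their sequel [SZ2] compares Dirichlet forms. Let $S=(s_i)$ generate a nilpotent group, and let $\alpha_i\in(0,2)$. Let $\mu_{S,\alpha}\asymp\sum_i\sum_{a\in\mathbb Z}(1+|a|)^{-1-\alpha_i}\delta_{s_i^a}$. Let $\|g\|_{S,\alpha}$ be the least $t$ such that $g$ is a word using each $s_i^{\pm1}$ at most $t^{1/\alpha_i}$ times. They show that the form of any convex combination of radial and coordinate-wise measures is equivalent to that of some $\mu_{S,\alpha}$, and that equivalent quasi-norms $\|\cdot\|_{S,\alpha}$ give equivalent forms. They expect the converse but leave it open.

For non-symmetric measures, Alexopoulos [A] treats the centred, finitely supported case. Bénard and Breuillard [BB] prove a local limit theorem with drift on nilpotent Lie groups, for non-lattice measures with high moments. Brieussel, Tessera and Zheng [BTZ] prove displacement bounds with drift for compactly supported measures.

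For general measures on abelian groups, sharp estimates in terms of truncated moments are due to Griffin, Jain and Pruitt [GJP] and Griffin [Gr]. I claim no novelty in the abelian case. On general groups, Tao [T] gives direct and inverse theorems for symmetric measures. His direct theorem is close to the symmetric case of Theorem 1(a) below. His inverse theorem allows an exceptional set of mass $n^{-1+\varepsilon}$, so the two do not match up to constants.

### 1.2 The general theorem

By Gromov's theorem, $G$ has a torsion-free nilpotent normal subgroup $N$ of finite index $I$. By Mal'cev's theorem, $N$ is a cocompact lattice in a simply connected nilpotent Lie group. We identify this group with its Lie algebra $\mathfrak n$ by the exponential map. Thus $x^k=kx$, and Lebesgue measure is a Haar measure.

Let $X_n=\xi_1\cdots\xi_n$ be the $\mu$-walk, let $\tau=\min\{n\ge1:X_n\in N\}$, and let $\nu$ be the law of $X_\tau$. If $G=N$, then $\nu=\mu$.

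A **Lie body** is a compact symmetric convex set $K\subset\mathfrak n$ with nonempty interior such that $[x,y]\in K$ for all $x,y\in K$. We write $\|\cdot\|_K$ for its norm and for the associated operator norm. For a bounded set $E$, put $m_E=\sum_{x\in N\cap E}\nu(x)x$. Define
$$Q(K)=\sum_{x\in N}\min(1,\|x\|_K^2)\,\nu(x),\qquad q(K)=Q(K)+\|\operatorname{ad}m_K\|_K,$$
$$V(t)=\inf\{\operatorname{vol}K:\ K\text{ a Lie body with }q(K)\le 1/t\}.$$
The function $V$ is nondecreasing, and it is finite and positive for large $t$ (see §3). Choose Lie bodies $K_t$ with $q(K_t)\le1/t$ and $\operatorname{vol}K_t\le2V(t)$.

We call $V$ **doubling** if $V(2t)\le CV(t)$ for large $t$. We call $\mu$ **aperiodic** if the elements $gh^{-1}$, for $g,h\in\operatorname{supp}\mu$, generate $G$. This holds, for example, if $\mu(e)>0$.

**Theorem 1.** *Let $\mu$ be symmetric or aperiodic.*

*(a) For each $a\ge1$, we have $\Phi(n)\ge c_a/V(t)$ for all large $t$ and all $n\le at$.*

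*(b) $\Phi(n)\asymp1/V(n)$ for large $n$ if and only if $V$ is doubling.*

*(c) Suppose $\mu$ is symmetric and $V$ is doubling. For large $t$, we have $\rho_\mu\le Ct$ on $N\cap K_t$ and $\rho_\mu\ge ct$ on $N\setminus K_t$.*

When $V$ is not doubling, the theorem gives only the lower bound (a).

### 1.3 Explicit forms

Fix a Euclidean norm on $\mathfrak n$, with unit ball $\mathbb B$. Let $\mathfrak n=\mathfrak n^1\supset\dots\supset\mathfrak n^{s+1}=0$ be the lower central series. Let $\pi$ be the orthogonal projection onto $(\mathfrak n^2)^\perp$. A **unit character** is a linear form $\chi$ of norm $1$ that vanishes on $\mathfrak n^2$.

Fix coset representatives $\mathcal X\ni e$ for $N$, and write $g=\sigma(g)x$ with $\sigma(g)\in N$ and $x\in\mathcal X$. Put
$$|g|_\chi=\max_{x\in\mathcal X}|\chi(\sigma(xg))|,\qquad T(g)=\sum_{x\in\mathcal X}\pi(\sigma(xg)).$$
The map $T$ is the transfer homomorphism. When $G=N$, these quantities are just $|\chi(g)|$ and $\pi(g)$.

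A **scale** is a function $r:[1,\infty)\to[1,\infty)$ such that $r(t)/\sqrt t$ is nondecreasing and $r(2t)\le Cr(t)$. We consider two conditions, each required for all large $t$:
$$\sum_g\min\Big(1,\frac{|g|^2}{r(t)^2}\Big)\mu(g)\le\frac Ct,\tag{U}$$
$$\sum_g\min\Big(1,\frac{|g|_\chi^2}{r(t)^2}\Big)\mu(g)\ge\frac ct\quad\text{for all unit characters }\chi.\tag{ND}$$
For $r(t)=t^{1/\alpha}$ with $\alpha<2$, (U) is the weak moment condition $\mu(|g|>R)\le CR^{-\alpha}$.

**Theorem 2.** *Let $\mu$ be symmetric and satisfy (U). The following are equivalent:*

1. *$\mu^{(2n)}(e)\asymp r(n)^{-d}$;*
2. *(ND) holds;*
3. *$\rho_\mu(h)\le Ct$ whenever $|h|\le r(t)$.*

*If $r(t)=t^{1/\alpha}$ with $0<\alpha<2$, they are also equivalent to*

4. *$\mathcal E_\mu\asymp\mathcal E_{\mu_\alpha}$.*

So the density required by $(\mathcal L_\alpha)$ is far from necessary. For example, on $G=N$, put mass $\asymp2^{-k\alpha}$ at $g^{\pm2^k}$ for each generator $g$ and each $k\ge0$. This measure satisfies (U) and (ND), although it has only $O(\log R)$ atoms in the ball of radius $R$.

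For bounded $S\subset\mathfrak n$, let $\operatorname{co}S$ be its closed symmetric convex hull. Let $\mathcal H(S)$ be the closed symmetric convex hull of $S$ and all iterated brackets of its elements. Put $\mathcal H(S;b)=\mathcal H\big(\bigcup_{i\ge0}(\operatorname{ad}b)^iS\big)$.

**Theorem 3.** *Let $\mu$ be aperiodic and satisfy (U) and (ND). Then*
$$\Phi(n)\asymp\frac1{\operatorname{vol}\mathcal H(r(n)\mathbb B;b_n)},\qquad\text{where } b_t=t\sum_{|g|\le r(t)}\mu(g)T(g).$$
*Suppose now that $r(t)=t^{1/\alpha}$.*

*(a) If $\alpha<1$, then $\Phi(n)\asymp n^{-d/\alpha}$.*

*(b) If $1<\alpha\le2$, let $b=\sum_g\mu(g)T(g)$. Give a bracket of $k\ge1$ vectors $(\operatorname{ad}b)^{i_1}x_1,\dots,(\operatorname{ad}b)^{i_k}x_k$ the weight $k/\alpha+i_1+\dots+i_k$. Let $\mathfrak n_w$ be the span of the brackets of weight at least $w$. Then*
$$\Phi(n)\asymp n^{-\gamma},\qquad\gamma=\int_0^\infty\dim\mathfrak n_w\,dw .$$
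*Moreover, $\gamma=d/\alpha$ if $[b,\mathfrak n]\subset\mathfrak n^3$, and $\gamma>d/\alpha$ otherwise.*

For $\alpha=2$, (U) means that the second moment is finite, and (ND) is automatic. So the exponent of [BB] governs every aperiodic measure with a finite second moment.

On the Heisenberg group, the volume in Theorem 3 is $\asymp r(n)^3(r(n)+\|b_n\|)$. Take $\mu(g)\asymp|g|^{-4-\alpha}$ on a half-space $\{\chi>0\}$ and $\mu=0$ elsewhere. Then
$$\Phi(n)\asymp\begin{cases}n^{-4/\alpha},&\alpha<1,\\ n^{-4}/\log n,&\alpha=1,\\ n^{-1-3/\alpha},&1<\alpha<2.\end{cases}$$

**Corollary 4.**

*(a) If $\mu$ is symmetric and satisfies $(\mathcal L_\alpha)$ with $\alpha<2$, then $\mathcal E_\mu\ge c\,\mathcal E_{\mu_\alpha}$. Hence $\rho_\mu(h)\le C|h|^\alpha$ for every $h$, and $\Phi(n)\le Cn^{-d/\alpha}$.*

*(b) If $\mu$ is symmetric and satisfies $(\mathcal L_2)$, then $\rho_\mu(h)\le C|h|^2/\log(2+|h|)$ and $\Phi(n)\le C(n\log n)^{-d/2}$. The latter bound is sharp if $\mu\le C\mu_2$.*

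*(c) Let $\alpha<2$. Theorem 3 applies to both non-symmetric classes of [SZ1, §3.2]. The first consists of measures with a weak $\alpha$-moment such that $\mu\ge cA^{-k(d+\alpha)}$ on balls of radius $\asymp A^k$ centred within distance $A^k$ of $e$. The second consists of unsymmetrized coordinate-wise measures on nilpotent groups.*

*(d) On a nilpotent group, $\mathcal E_{\mu_{S,\alpha}}\asymp\mathcal E_{\mu_{S',\alpha'}}$ implies $\|\cdot\|_{S,\alpha}\asymp\|\cdot\|_{S',\alpha'}$.*

Proposition 15 extends Theorem 3 to convex combinations with different scales on different subgroups.

**Method.** Given a function $f$, consider the elements of the optimal body $K_t$ that move $f$ little. They generate a competitor in the definition of $V$. By optimality and doubling, this competitor is comparable to $K_t$, and an induction on scales gives the upper bound.

Three ingredients are borrowed. Lie bodies are a version of the nilboxes of Breuillard and Green [BG]. The recentring in §4 is that of [BB]. Lemma 12 is a variant of the usual passage from pseudo-Poincaré to Nash inequalities, which goes back to [CS].

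Constants may depend on $G$, $N$, $\mu$, the constants in the hypotheses, and any subscripts. They never depend on the body, function or time under consideration. We write $AK$ for a scalar dilate, and $K\approx K'$ if $C^{-1}K\subset K'\subset CK$.

## 2. Lie bodies

Write $[S,S']=\operatorname{co}\{[x,y]:x\in S,\ y\in S'\}$. For a Lie body $K$, put $K^{[1]}=K$ and $K^{[j+1]}=[K,K^{[j]}]$. These sets decrease, and $K^{[s+1]}=0$.

For $x,y\in AK$, the Baker–Campbell–Hausdorff formula gives
$$\|xy-x-y\|_K\le C_A\|x\|_K\|y\|_K,\qquad \|xy-x-J_xy\|_K\le C_A\|y\|_K^2,\tag{1}$$
where $J_x$ is linear and $\|J_x\|_K\le C_A$. If moreover $y\in AK^{[j]}$, then
$$xy-x-y,\quad yx-x-y,\quad xyx^{-1}-y\ \in C_AK^{[j+1]},\qquad xyx^{-1}y^{-1}-[x,y]\in C_AK^{[j+2]}.\tag{2}$$
By (1) and induction,
$$\|x_1\cdots x_n\|_K\le C\sum\|x_i\|_K\quad\text{whenever }\sum\|x_i\|_K\le c.\tag{3}$$

If a bounded set $S$ generates $\mathfrak n$, then $H=\mathcal H(S;b)$ is a Lie body, and $\|\operatorname{ad}b\|_H\le s$ by the Leibniz rule. If $S\subset AK$ and $\|\operatorname{ad}b\|_K\le A$, then $H\subset C_AK$.

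**Lemma 5.** *(a) If $K'\subset K$ are symmetric convex bodies, then $K\subset(\dim\mathfrak n)\dfrac{\operatorname{vol}K}{\operatorname{vol}K'}K'$.*

*(b) Fix a Lie body $K_*$. There is $A_0$ such that every Lie body $K\supset K_*$ satisfies $|N\cap AK|\le C_A\operatorname{vol}K$ for all $A$, and $|N\cap A_0K|\ge c\operatorname{vol}K$.*

*Proof.* (a) Fix a direction. Let $h,h'$ be the half-widths of $K,K'$ in that direction, and let $v$ be the volume of the orthogonal central section of $K$. Since $K$ contains a double cone over this section, $\operatorname{vol}K\ge2hv/\dim\mathfrak n$. By Brunn's theorem, $\operatorname{vol}K'\le2h'v$. This bounds $h/h'$ in every direction.

(b) Choose a bounded Borel set $\Omega$ with $\mathfrak n=\bigsqcup_{x\in N}x\cdot\Omega$. Then $\Omega\subset CK$. By (1), $(N\cap AK)\cdot\Omega\subset C_AK$, and $K\subset(N\cap A_0K)\cdot\Omega$ for a suitable $A_0$. Compare volumes. ∎

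Say that $S$ **$A$-spans** $K$ if $S\subset AK$ and $K\subset A(\operatorname{co}S+[K,K])$.

**Lemma 6.** *Suppose $S$ $A$-spans the Lie body $K$.*

*(a) $K\subset C_A\mathcal H(S)$.*

*(b) Suppose $S$ is finite. There is $A_1$, depending only on $A$, with the following property. For every $B$, each $x\in BK$ can be written $x=wz$, where $z\in A_1K$ and $w$ is a product of at most $C_{A,B}$ elements of $S\cup S^{-1}$.*

*Proof.* Put $S^{[1]}=\operatorname{co}S$ and $S^{[j+1]}=[S,S^{[j]}]$. The Jacobi identity gives $[K^{[2]},K^{[j]}]\subset2K^{[j+2]}$. Induction on $j$ then gives
$$K^{[j]}\subset C_A(S^{[j]}+K^{[j+1]}).$$
Iterating this inclusion proves (a).

For (b), put $W_1=S$ and $W_{j+1}=\{xwx^{-1}w^{-1}:x\in S,\ w\in W_j\}$. By (2) and the last inclusion,
$$W_j\subset C_AK^{[j]},\qquad K^{[j]}\subset C_A(\operatorname{co}W_j+K^{[j+1]}).$$
Starting from $z_1=x$, we construct elements $z_j=u_j+v_j$ with $u_j\in C_AK$ and $v_j\in C_{A,B}K^{[j]}$. Initially $u_1=0$.

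By Carathéodory's theorem, $v_j\in\sum_i\lambda_ic_i+C_{A,B}K^{[j+1]}$, with at most $1+\dim\mathfrak n$ elements $c_i\in W_j$ and with $|\lambda_i|\le C_{A,B}$. Put $w_j=\prod_ic_i^{\lfloor\lambda_i\rfloor}$ and $z_{j+1}=w_j^{-1}z_j$. By (2),
$$z_{j+1}\in u_j+\sum_i(\lambda_i-\lfloor\lambda_i\rfloor)c_i+C_{A,B}K^{[j+1]}.$$
Let $u_{j+1}$ be the sum of the first two terms. Its norm is bounded independently of $B$. Finally, take $w=w_1\cdots w_s$ and $z=z_{s+1}=u_{s+1}$. ∎

## 3. The measure $\nu$

A **length function** on a group is a function $\ell\ge0$ with $\ell(e)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. Write $\mu[\phi]=\sum_g\phi(g)\mu(g)$. Since $\operatorname{supp}\mu$ generates $G$, every length function satisfies
$$\ell(g)^2\le C_g\,\mu[\ell^2].\tag{4}$$

For a length function $\ell$ on $N$, put $\ell^*(g)=\max_{x\in\mathcal X}\ell(\sigma(xg))$. If $xg=\sigma(xg)x'$, then $\sigma(xgh)=\sigma(xg)\sigma(x'h)$, and $x\mapsto x'$ permutes $\mathcal X$. So $\ell^*$ is a length function on $G$. For $y\in N$, we have $\ell^*(y)=\max_x\ell(xyx^{-1})\ge\ell(y)$.

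**Lemma 7.** *(a) The support of $\nu$ generates $N$. If $\mu$ is symmetric, so is $\nu$.*

*(b) For every $\phi\ge0$, $\mathbb E\big(\sum_{i\le\tau}\phi(\xi_i)\big)^2\le C\mu[\phi^2]$. Hence $\nu[\ell^2]\le C\mu[\ell^2]$ for length functions on $G$.*

*(c) For length functions on $N$, $\nu[\ell^2]\asymp\mu[(\ell^*)^2]$.*

*Proof.* The walk on the finite group $G/N$ is irreducible, so $\tau$ has exponential tails.

(a) Symmetry follows by reversing paths. Let $\Gamma=\langle\operatorname{supp}\nu\rangle$, and call a product of elements of $\operatorname{supp}\mu$ *positive*. Positive elements of $N$ lie in $\Gamma$. So for positive $u$ and $g$,
$$ug^Iu^{-1}=(ug^Iu^{I-1})(u^I)^{-1}\in\Gamma .$$
Since $ug^{-1}=(ug^{-I}u^{-1})ug^{I-1}$, induction shows that every element of $G$ has the form $\gamma u$, with $\gamma\in\Gamma$ and $u$ positive. If $\gamma u\in N$, then $u\in\Gamma$.

(b) By Cauchy–Schwarz, the left side is at most $\sum_i\mathbb E[\tau1_{\tau\ge i}\phi(\xi_i)^2]$. We have $\mathbb E[\tau\mid\xi_1,\dots,\xi_i]\le i+C$, and the event $\{\tau\ge i\}$ is independent of $\xi_i$. So the sum is at most $\sum_i(i+C)\mathbb P(\tau\ge i)\mu[\phi^2]$.

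(c) One inequality follows from (b). For the other, given $x\in\mathcal X$, choose shortest positive words $w_x$ and $w_x'$ with $w_x\in Nx$ and $xw_x'\in N$. Both are empty if $x=e$.

Let $g\in\operatorname{supp}\mu$ and $xg=\sigma(xg)x'$. Then $w_xgw'_{x'}$ is a first-return path of probability at least $c\mu(g)$. For fixed $x$, different $g$ give different paths. The endpoint of the path is $(w_xx^{-1})\sigma(xg)(x'w'_{x'})$. Its outer factors lie in a fixed finite subset of $N$, on which $\ell^2\le C\nu[\ell^2]$ by (a). Hence $\sum_g\ell(\sigma(xg))^2\mu(g)\le C\nu[\ell^2]$. ∎

Fix a finite generating set $\Sigma\subset\operatorname{supp}\nu$ of $N$, and put $K_*=\mathcal H(\Sigma)$. This is a Lie body. Since $\nu(N\setminus K)\le Q(K)$, every Lie body with small $Q(K)$ contains $K_*$. So $V(t)\ge\operatorname{vol}K_*$ for large $t$.

Also $\|m_K\|_K\le Q(K)^{1/2}$, and $Q(\mathcal H(R\mathbb B))\to0$ as $R\to\infty$. So $V$ is finite. If $\mu$ is symmetric, then $m_K=0$ and $q=Q$.

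We will often use the elementary bound
$$\|m_K-m_E\|_K\le\nu(K\setminus E)+A\,\nu(E\setminus K)\qquad\text{for }E\subset AK.\tag{5}$$

## 4. The lower bound

**Lemma 8.** *For each $a\ge1$ there are constants $A,p>0$ and a finite set $F\subset G$ with the following property. If $t$ is large, $q(K)\le1/t$, $m=m_K$ and $0\le n\le at$, then with probability at least $p$,*
$$X_n=yh\quad\text{for some }y\in N\cap\big((AK)\cdot m^{n/I}\big)\text{ and }h\in F.$$

*Proof.* In this proof, constants may depend on $a$, and $\|\cdot\|=\|\cdot\|_K$. Let $Y_k=\eta_1\cdots\eta_k$ be the position at the $k$-th return to $N$. The $\eta_k$ are independent with law $\nu$. We have
$$Y_km^{-k}=\zeta_1\cdots\zeta_k,\qquad \zeta_k=e^{(k-1)\operatorname{ad}m}(\eta_km^{-1}).$$
Define $\zeta_k'$ in the same way from $\eta_k'=\eta_k1_{\eta_k\in K}$. Then $\mathbb E\eta_k'=m$ and $\|m\|^2\le\mathbb E\|\eta_k'\|^2\le1/t$. For $k\le at$, the linear map $e^{(k-1)\operatorname{ad}m}$ has norm at most $e^a$. So (1) gives
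$$\|\zeta_k'\|\le C,\qquad\|\mathbb E\zeta_k'\|\le C/t,\qquad\mathbb E\|\zeta_k'\|^2\le C/t.$$

Consider a block of at most $\varepsilon t$ consecutive indices in $[1,at]$. Let $W_i$ be the partial products of the $\zeta_k'$ in this block, stopped on leaving $K$. By the second estimate in (1), the increments $W_i-W_{i-1}$ have conditional mean of norm at most $C/t$ and conditional second moment at most $C/t$.

By John's theorem, there is a Euclidean norm $\|\cdot\|'$ uniformly equivalent to $\|\cdot\|$. Expanding the square shows that $\mathbb E\|W_i\|'^2$ grows by at most $C/t$ at each step. So $W$ leaves $K$ with probability at most $C\varepsilon$. The probability that $\eta_k\ne\eta_k'$ for some $k$ in the block is at most $\varepsilon$.

Fix $\varepsilon$ so that these two probabilities sum to at most $1/2$. Divide $[1,at]$ into boundedly many blocks. By independence and (1), there is an event of probability at least a constant $2p>0$ on which $Y_km^{-k}\in CK$ for all $k\le at$.

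Let $k(n)$ be the number of returns to $N$ by time $n$. The chain on $G/N$ is irreducible with uniform stationary law, so $\mathbb E(k(n)-n/I)^2\le Cn$. The time since the last visit to $N$ has exponential tails, uniformly in $n$. So the variables $Y_{k(n)}^{-1}X_n$ form a tight family.

Thus, outside an event of probability $p$, we have $|k(n)-n/I|\le C\sqrt t$, and $Y_{k(n)}^{-1}X_n$ lies in a fixed finite set $F$. Since $\|m\|\le t^{-1/2}$, we then have $m^{k(n)-n/I}\in CK$. Take $y=Y_{k(n)}$. ∎

*Proof of Theorem 1(a).* Any two possible values $y,y'$ in Lemma 8 satisfy $y'y^{-1}\in N\cap CK$. By Lemma 5(b), there are at most $C\operatorname{vol}K$ possible values. So $\Phi(n)\ge c/\operatorname{vol}K$. ∎

If $\Phi(n)\le C/V(n)$, then (a) with $n=\lceil2t\rceil$ gives $V(2t)\le CV(t)$. This proves the "only if" part of Theorem 1(b).

## 5. The upper bound

In Lemmas 9 and 10 and Proposition 11, we assume that $V$ is doubling.

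**Lemma 9.** *For each $A$ and all large $t$, if $q(K)\le A/t$ then $K_t\subset C_AK$. In particular, $K_t\subset\Delta K_{t/2}$ for a constant $\Delta$.*

*Proof.* The set $L=K\cap K_t$ is a Lie body, and its norm is the maximum of the two norms. So $Q(L)\le Q(K)+Q(K_t)$. By (5),
$$\|\operatorname{ad}m_L\|_K\le\|\operatorname{ad}m_K\|_K+Q(K_t),$$
and the same holds with $K$ and $K_t$ exchanged. Hence $q(L)\le(2A+2)/t$. By doubling, $\operatorname{vol}L\ge c_A\operatorname{vol}K_t$. Apply Lemma 5(a). ∎

The next lemma is the main step.

**Lemma 10.** *Let $t$ be large, $K=K_t$ and $\partial=\operatorname{ad}(tm_K)$. Let $\ell$ be a length function on $N$ with $\nu[\ell^2]\le1$, and put*
$$S=\{x\in N\cap K:\ell(x)\le\sqrt t\}.$$
*Then $\bigcup_{i<s}\partial^iS$ $C$-spans $K$.*

*Proof.* We have $\nu(N\setminus S)\le2/t$, so $S\supset\Sigma$ for large $t$. Put $b=tm_S$. Then $H=\mathcal H(S;b)$ is a Lie body.

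For $0\ne x\in S$, let
$$\theta=\max\big(\|x\|_K,\ \ell(x)/\sqrt t\big)\le1,\qquad k=\lfloor1/\theta\rfloor.$$
The element $kx=x^k$ lies in $S$, so $\|x\|_H\le1/k\le2\theta$. Therefore
$$Q(H)\le\frac2t+4\Big(Q(K)+\frac{\nu[\ell^2]}t\Big)\le\frac{10}t.$$
By (5), $\|\operatorname{ad}m_H\|_H\le(s+2)/t$. Lemma 9 now gives $K\subset CH$.

By (5) again, $\operatorname{ad}b=\partial+\operatorname{ad}z$ with $z\in2K$. Also $\partial K\subset K$, and hence $\partial[K,K]\subset2[K,K]$. So $(\operatorname{ad}b)^ix\in\partial^ix+C[K,K]$ for $x\in K$ and $i<s$. Brackets of two or more such vectors lie in $C[K,K]$. Hence $H\subset\operatorname{co}\big(\bigcup_{i<s}\partial^iS\big)+C[K,K]$. ∎

Write $f\cdot g=f*\delta_g$. This is an isometric right action of $G$ on $L^2(G)$.

**Proposition 11.** *Let $\ell$ be a length function on $N$. Assume one of the following:*

*(i) $\mu$ is symmetric and $\nu[\ell^2]\le1$;*

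*(ii) $\mu$ is aperiodic and $\ell(x)=\|f\cdot x-f\|_2$, where $\|f\|_2^2-\|f*\mu^{(j)}\|_2^2\le j$ for all $j\ge0$.*

*Then, for each $B$ and all large $t$, we have $\ell\le C_B\sqrt t$ on $N\cap BK_t$.*

*Proof.* Let $K=K_t$. We first construct a finite set $S'\subset N$ that $C$-spans $K$ and on which $\ell\le C\sqrt t$. In case (i), $\partial=0$ and Lemma 10 provides this set.

In case (ii), put
$$f_j=f*\mu^{(j)},\qquad\ell_j(g)=\|f_j\cdot g-f_j\|_2,\qquad\epsilon_j=\|f_j\|_2^2-\|f_{j+1}\|_2^2.$$
The variance identities in Hilbert space give
$$\mathbb E\,\ell_j(\xi_1\xi_2^{-1})^2=2\epsilon_j,\qquad\mathbb E\|f\cdot X_j-f_j\|_2^2=\|f\|_2^2-\|f_j\|_2^2\le j.\tag{6}$$
Fix $g_0\in\operatorname{supp}\mu$. By aperiodicity, (4) applies to the law of $\xi_1\xi_2^{-1}$, so $\ell_j(g_0)^2\le C\epsilon_j$. Since $\ell_j(\xi_1)\le\ell_j(\xi_1g_0^{-1})+\ell_j(g_0)$, Lemma 7(b) gives
$$\mu[\ell_j^2]+\nu[\ell_j^2]\le C\epsilon_j.\tag{7}$$

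We have $\sum_{j<t}\epsilon_j\le t+1$. So for $0\le i<s$ there is an integer $j_i\in[\frac{2i}{2s}t,\frac{2i+1}{2s}t]$ with $\epsilon_{j_i}\le C$. Apply Lemma 10 to a small constant multiple of $\sum_i\ell_{j_i}$. This gives $S\subset N\cap K$ such that $\bigcup_k\partial^kS$ $C$-spans $K$, and $\ell_{j_i}\le C\sqrt t$ on $S$ for every $i$.

By Lemma 8 and (6), there are $y_i=z_im_K^{j_i/I}\in N$, with $z_i\in AK$, and $h_i\in F$ such that
$$\|f\cdot y_ih_i-f_{j_i}\|_2^2\le t/p.$$
By (4) and (7), $\ell_{j_i}(h_i)\le C$. Hence $\|f\cdot y_i-f_{j_i}\|_2\le C\sqrt t$.

Put $S'=\bigcup_iy_iSy_i^{-1}$. For $x\in S$,
$$\ell(y_ixy_i^{-1})=\|f\cdot y_ix-f\cdot y_i\|_2\le\ell_{j_i}(x)+2\|f\cdot y_i-f_{j_i}\|_2\le C\sqrt t .$$
Let $\theta_i=j_i/(It)$. By (2),
$$y_ixy_i^{-1}=z_i(e^{\theta_i\partial}x)z_i^{-1}\in\sum_{k<s}\frac{\theta_i^k}{k!}\partial^kx+C[K,K].$$
The $\theta_i$ lie in $[0,1]$ and are $1/(2sI)$-separated. So the Vandermonde matrix $(\theta_i^k)$ has bounded inverse, and $\partial^kx\in C(\operatorname{co}S'+[K,K])$. Thus $S'$ $C$-spans $K$.

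We now conclude in both cases. Let $A_1$ be the constant of Lemma 6(b) for $S'$. It does not depend on $B$, so we may assume $B\ge A_1\Delta$. Each $x\in N\cap BK_t$ is then a product of at most $C_B$ elements of $S'^{\pm1}$ and one element of $N\cap A_1K_t\subset N\cap BK_{t/2}$. So $L(t)=\max_{N\cap BK_t}\ell$ satisfies
$$L(t)\le L(t/2)+C_B\sqrt t\qquad(t\ge2t_1)$$
for some constant $t_1$. For $t\in[t_1,2t_1]$, Lemma 9 places $N\cap BK_t$ in a fixed finite set. There $\ell\le C_B$, because $\nu[\ell^2]\le C$. Summing the geometric series gives $L(t)\le C_B\sqrt t$. ∎

**Lemma 12.** *Let $W>0$ be nondecreasing and doubling, and let $U_t\subset G$ satisfy $|U_t|\ge cW(t)$. Suppose one of the following holds for all large $t$:*

*(i) $\mu$ is symmetric and $\rho_\mu\le Ct$ on $U_t$;*

*(ii) $\|f\cdot x-f\|_2^2\le C_0\lambda t$ for all $x\in U_t$, whenever $\|f\|_2^2-\|f*\mu^{(j)}\|_2^2\le\lambda j$ for all $j$.*

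*Then $\Phi(n)\le C/W(n)$ for large $n$.*

*Proof.* Assume (ii). Put $u(n)=\|\mu^{(n)}\|_2^2$, which is nonincreasing. Let $\kappa$ be a doubling constant for $W$. If $u(2n)\le u(n)/\kappa$, then $u(2n)W(2n)\le u(n)W(n)$.

Otherwise, put $\lambda=u(n)/n$, and let $n_0$ minimize $u(k)+\lambda k$ over $k\ge n$. Comparison with $k=n$ gives $n_0\le2n$. By minimality, $f=\mu^{(n_0)}$ satisfies the hypothesis in (ii). Moreover $\lambda\le\kappa u(n_0)/n$.

Take $t=n/(C_0\kappa)$. Then $\langle f\cdot x,f\rangle\ge u(n_0)/2$ for $x\in U_t$. Since $\sum_{x\in G}\langle f\cdot x,f\rangle=1$, we get
$$u(2n)\le u(n_0)\le2/|U_t|\le C/W(2n).$$
In both cases, $u(2n)W(2n)\le\max(C,u(n)W(n))$. So $uW$ is bounded along powers of $2$, and hence for all large $n$. Finally, $\Phi(2n)\le u(n)$ by Cauchy–Schwarz.

Assume (i). The measure $\tilde\mu=(\delta_e+\mu)/2$ satisfies $\|f\|_2^2-\|f*\tilde\mu\|_2^2\ge\frac12\mathcal E_\mu(f)$, so it satisfies (ii). The binomial expansion and the monotonicity of $\mu^{(2k)}(e)$ give $\mu^{(2n)}(e)\le2\tilde\mu^{(2n)}(e)$. ∎

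*Proof of Theorem 1(b) and (c).* Let $V$ be doubling. If $\mu$ is symmetric, the length function $\ell(g)=\|f\cdot g-f\|_2$ has $\mu[\ell^2]=2\mathcal E_\mu(f)$. So Lemma 7(b) and Proposition 11(i) give
$$\rho_\mu\le C_Bt\quad\text{on }N\cap BK_t.\tag{8}$$
Now apply Lemma 12 with $W=V$ and $U_t=N\cap A_0K_t$. Its hypothesis holds by (8) in the symmetric case and by Proposition 11(ii) in the aperiodic case. This proves (b).

It remains to prove the lower bound in (c). Let $K=K_t$, and define $\varphi(y)=(A_0+1-\|y\|_K)_+$ on $N$. Put $\ell(z)=\|\varphi(\cdot\,z)-\varphi\|_{L^2(N)}$. By (1) and Lemma 5(b),
$$\|\varphi\|_2^2\asymp\operatorname{vol}K,\qquad\ell(z)^2\le C\min(1,\|z\|_K^2)\operatorname{vol}K.$$
The function $f=\varphi\circ\sigma$ satisfies $\|f(\cdot\,g)-f\|_2^2=\sum_{x\in\mathcal X}\ell(\sigma(xg))^2$. By Lemma 7(c), $\mathcal E_\mu(f)\le C\operatorname{vol}K/t$.

Fix a large integer $k$. If $y\in N\setminus K$, then $\|y^k\|_K>k$, so $\varphi$ and $\varphi(\cdot\,y^k)$ have disjoint supports. Hence $k^2\rho_\mu(y)\ge\rho_\mu(y^k)\ge ct$. ∎

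## 6. Computing $V$

Call a family of Lie bodies $(P_t)$ **minimal** if it has the following two properties:

- $Q(P_t)\le C/t$ for large $t$;
- for each $A$ and all large $t$, every Lie body $K$ with $Q(K)\le A/t$ satisfies $P_t\subset C_AK$.

**Lemma 13.** *Let $(P_t)$ be minimal, let $b_t\in tm_{P_t}+CP_t$, and put $H_t=\mathcal H(P_t;b_t)$. Then $V$ is doubling and $K_t\approx H_t$ for large $t$.*

*Proof.* If $Q(K)\le A/t$, then minimality and (5) give $\|b_t-tm_K\|_K\le C_A$. Taking $K=H_t$ shows that $q(H_t)\le C_1/t$.

If $q(K)\le A/t$, the same bound gives $\|\operatorname{ad}b_t\|_K\le C_A$, so $H_t\subset C_AK$. In particular, $H_t\subset CK_t$ and $H_{at}\subset C_aH_t$ for $a\geq1$. Therefore
$$c\operatorname{vol}H_t\le V(t)\le V(2t)\le\operatorname{vol}H_{2C_1t}\le C\operatorname{vol}H_t.$$
Lemma 5(a) gives $K_t\subset CH_t$. ∎

For $R\ge1$, let $D_R=\mathcal H(R\mathbb B)$. Write $x_j$ for the component of $x$ in $\mathfrak n^j\cap(\mathfrak n^{j+1})^\perp$. Brackets of length $j$ span $\mathfrak n^j$, so
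$$D_R\approx\{x:\|x_j\|\le R^j\text{ for all }j\},\qquad D_R\cap\mathfrak n^2\subset C[D_R,D_R].$$
By the ball-box theorem and the growth formula of Guivarc'h [Gu], $|x|\asymp\max_j\|x_j\|^{1/j}$ on $N$, and $\operatorname{vol}D_R\asymp R^d$. In particular, $\|x\|_{D_R}\le C_A|x|/R$ when $x\in N$ and $|x|\le AR$.

The Hahn–Banach theorem in $\mathfrak n/\mathfrak n^2$, together with the inclusion above, gives a spanning criterion:
$$\text{if }S\subset AD_R\text{ and }\sup_S|\chi|\ge R/A\text{ for all unit characters }\chi,\text{ then }S\ C_A\text{-spans }D_R.\tag{9}$$

A length function truncated at $1$ is again a length function. So by Lemma 7, (U) implies the first bound below, and (ND) is equivalent to the second:
$$\nu\big[\min(1,|\cdot|^2/r(t)^2)\big]\le C/t,\qquad\nu\big[\min(1,\chi^2/r(t)^2)\big]\ge c/t.\tag{10}$$
The first bound gives $Q(D_{r(t)})\le C/t$. The second always holds for $r(t)=\sqrt t$, since $\max_\Sigma|\chi|\ge c$.

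**Lemma 14.** *Under (U) and (ND), the family $P_t=D_{r(t)}$ is minimal. The vector $b_t$ of Theorem 3 lies in $tm_{P_t}+CP_t$.*

*Proof.* Put $R=r(t)$. Suppose $Q(K)\le A/t$. The Lie body $S=K\cap D_R$ has $Q(S)\le(A+C)/t$. If a unit character satisfies $|\chi|\le r(t/k)$ on $S$, then (10) gives $Q(S)\ge ck/t$. This is impossible for a large constant $k=k(A)$. So $\sup_S|\chi|\ge c_AR$ for all $\chi$. By (9) and Lemma 6(a), $D_R\subset C_AS\subset C_AK$. This proves minimality.

Let $E=\{x\in N:|x|\le R\}$. By (5), $t(m_{D_R}-m_E)\in CD_R$. For $j\ge2$, the $j$-th component of $tm_E$ has norm at most $Ct\sum_{x\in E}|x|^j\nu(x)\le CR^j$. It remains to show that $\|t\pi(m_E)-b_t\|\le CR$.

Let $\bar X_i\in\mathcal X$ represent the coset of $X_i$. Since $\pi$ is a homomorphism on $N$, we have $\pi(X_\tau)=\sum_{i\le\tau}\pi\sigma(\bar X_{i-1}\xi_i)$. Consider the random variables
$$Z=\pi(X_\tau)1_{|X_\tau|\le R},\qquad Z'=\sum_{i\le\tau}\pi\sigma(\bar X_{i-1}\xi_i)1_{|\xi_i|\le R}.$$
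We have $\mathbb EZ=\pi(m_E)$. The expected number of visits to each coset at times $0,\dots,\tau-1$ is $1$, so $\mathbb EZ'=b_t/t$.

Put $\Theta=\sum_{i\le\tau}\min(1,|\xi_i|/R)$. If $\Theta<1$, then $Z=Z'$. Otherwise, $\|Z-Z'\|\le CR\Theta\le CR\Theta^2$. By Lemma 7(b) and (U), $\mathbb E\Theta^2\le C/t$. ∎

*Proof of Theorem 3.* We have $\mathcal H(D_R;b)\approx\mathcal H(R\mathbb B;b)$. So the general formula follows from Lemmas 13 and 14 and Theorem 1. By Lemma 13, we may change $b_t$ by any vector of norm $O(R)$, where $R=r(t)$.

Let $R=t^{1/\alpha}$. If $\alpha<1$, then $\|b_t\|\le CtR^{1-\alpha}=CR$. So we may replace $b_t$ by $0$, which proves (a).

If $1<\alpha\le2$, then $\|b_t-tb\|\le CtR^{1-\alpha}=CR$. So we may use the body $H=\mathcal H(R\mathbb B;tb)$. Expanding in a basis of $\mathfrak n$ gives $H\approx\operatorname{co}\{t^{w(v)}v\}$, where $v$ runs over finitely many brackets and $w(v)$ is the weight of $v$.

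Choose a basis among these brackets greedily, in order of decreasing weight. Each $v$ is a combination of basis vectors of weight at least $w(v)$. So $\operatorname{vol}H\asymp t^\gamma$, where $\gamma$ is the sum of the weights in the basis. This sum equals $\int_0^\infty\dim\mathfrak n_w\,dw$.

If $[b,\mathfrak n]\subset\mathfrak n^3$, the Leibniz rule gives $[b,\mathfrak n^j]\subset\mathfrak n^{j+2}$. Since $t\le R^2$, we get $\|\operatorname{ad}(tb)\|_{D_R}\le C$. So $H\approx D_R$ and $\gamma=d/\alpha$. Otherwise, $H\supset D_R$ contains a vector $tR[b,x]$ whose $D_R$-norm is at least $ct/R$, which tends to infinity. Lemma 5(a) then gives $\gamma>d/\alpha$. ∎

The next result extends the two-sided estimate of [SZ1, Theorem 4.1] to arbitrary scales and to measures with drift. Conjugation by $x\in G$ extends to an automorphism of $\mathfrak n$.

**Proposition 15.** *Let $\mu=\sum_ip_i\mu_i$ be a finite convex combination with all $p_i>0$. Put $G_i=\langle\operatorname{supp}\mu_i\rangle$ and $N_i=N\cap G_i$, and let $\mathfrak n_i$ be the span of $N_i$. Whenever $G_i$ is infinite, suppose that $\mu_i$ satisfies (U) and (ND) on $G_i$ with a scale $r_i$. Then the family*
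$$P_t=\mathcal H\Big(\sqrt t\,\mathbb B\cup\bigcup_{i:\,G_i\text{ infinite}}\ \bigcup_{x\in\mathcal X}r_i(t)\,x(\mathbb B\cap\mathfrak n_i)x^{-1}\Big)$$
*is minimal. If $\mu$ is symmetric or aperiodic, then $\Phi(n)\asymp1/\operatorname{vol}\mathcal H(P_n;nm_{P_n})$.*

*Proof.* Define $\nu_i$, $Q_i$ and $\sigma_i$ for $(G_i,N_i,\mu_i)$ as before. For every length function $\ell$ on $N$,
$$\nu[\ell^2]\asymp\max_\Sigma\ell^2+\sum_i\nu_i[(\ell^*)^2].$$
The lower bound for $\nu[\ell^2]$ follows from Lemma 7(b) for $G_i$ and Lemma 7(c) for $G$. For the upper bound, note that $\ell^*(g)\le\ell^*(\sigma_i(g))+C\max_\Sigma\ell$ on $G_i$. Then apply Lemma 7(c) for $G$ and for each $G_i$.

By (3), the length function $\ell(y)=\inf\{\sum_j\min(1,\|y_j\|_K):y=y_1\cdots y_k\}$ is comparable to $\min(1,\|y\|_K)$. Therefore
$$Q(K)\asymp\max_{y\in\Sigma}\min(1,\|y\|_K^2)+\sum_{i}\sum_{x\in\mathcal X}Q_i(x^{-1}Kx\cap\mathfrak n_i).$$
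Minimality now follows from Lemma 14 on each $G_i$ and the inclusion $\sqrt t\,\mathbb B\subset C\mathcal H(\sqrt t\,\Sigma)$. The last assertion follows from Lemma 13 and Theorem 1. ∎

## 7. Proof of Theorem 2

**Lemma 16.** *For each $A$ there is $\eta>0$ with the following property. Let $R$ be large, and let $M\subset\{|g|\le AR\}$ satisfy $|M|\ge R^d/A$. Then, for each unit character $\chi$, at least half the elements of $M$ satisfy $|g|_\chi>\eta R$.*

*Proof.* Since $\chi$ vanishes on brackets, $K=D_R\cap\{|\chi|\le\eta R\}$ is a Lie body. It has volume at most $C\eta R^d$, and it contains $K_*$ for large $R$. If $|g|\le AR$ and $|g|_\chi\le\eta R$, then $\sigma(g)\in C_AK$. By Lemma 5(b), there are at most $C_A\eta R^d$ such $g$. Take $\eta$ small. ∎

In particular, $(\mathcal L_\alpha)$ implies (ND) for $r(t)=t^{1/\alpha}$. So $\mu_\alpha$ satisfies (U) and (ND) when $\alpha<2$.

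Now let $\mu$ be symmetric and satisfy (U). Then $V(t)\le Cr(t)^d$, so $\Phi(n)\ge c\,r(n)^{-d}$ by Theorem 1(a).

**2 ⇒ 3.** Lemmas 13 and 14 give $K_t\approx D_{r(t)}$. If $|h|\le r(t)$, then $h=\sigma(h)x$ with $\sigma(h)\in CK_t$ and $x\in\mathcal X$. Apply (8) to the first factor and (4) to the second. Bounded values of $t$ are covered by (4).

**3 ⇒ 1.** Apply Lemma 12(i) to the word balls of radius $r(t)$.

**1 ⇒ 2.** By Theorem 1(a), $V(u)\ge c\,r(u)^d$ for large $u$. Suppose that $t$ is large, $\varepsilon\le1$, and a unit character satisfies $\nu[\min(1,\chi^2/r(t)^2)]\le\varepsilon/t$. Put $u=t/\varepsilon$. The Lie body
$$K=D_{r(u)}\cap\{|\chi|\le r(t)\}$$
has $q(K)=Q(K)\le C/u$, with $C$ independent of $\varepsilon$. Hence $\operatorname{vol}K\ge c\operatorname{vol}D_{r(u)}$. By Lemma 5(a), $r(u)\le Cr(t)$. But $r(u)\ge\varepsilon^{-1/2}r(t)$, so $\varepsilon\ge C^{-2}$. This is (ND).

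For the rest of the proof, $r(t)=t^{1/\alpha}$ with $\alpha<2$.

**4 ⇒ 3.** This holds because $\mu_\alpha$ satisfies condition 2, and hence condition 3.

**2 ⇒ 4.** It suffices to show that (U) and (ND) imply, for every length function $\ell$ on $G$,
$$\mu[\ell^2]\asymp\sum_{k\ge0}2^{-k\alpha}\max_{|g|\le2^k}\ell(g)^2,\tag{11}$$
since the right side does not depend on $\mu$. The upper bound for $\mu[\ell^2]$ is immediate from the tail bound.

For the lower bound, let $R=2^k$ be large. By (10), $\nu[\min(1,\chi^2/R^2)]\ge cR^{-\alpha}$. Let $0<\eta<1$. The points with $|x|>R/\eta$ contribute at most $C\eta^\alpha R^{-\alpha}$ to this sum. Since $|\chi(x)|\le C|x|$, the points with $|\chi(x)|<\eta R$ contribute at most
$$\eta^2\,\nu\big[\min(1,\chi^2/(\eta R)^2)\big]\le C\eta^{2-\alpha}R^{-\alpha}.$$
So, for a small fixed $\eta$, the set $\{x:|\chi(x)|\ge\eta R,\ |x|\le R/\eta\}$ has $\nu$-mass at least $cR^{-\alpha}/2$. It lies in the annulus
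$$\mathcal A_k=\{x\in N:c\eta R\le|x|\le R/\eta\}.$$

Put $e_k=\nu[\ell^21_{\mathcal A_k}]$. For every $\chi$, the set $S=\{x\in\mathcal A_k:\ell(x)^2\le CR^\alpha e_k\}$ contains a point with $|\chi(x)|\ge\eta R$. By (9), $S$ $C$-spans $D_R$.

Take $B$ large and put $L_k=\max_{N\cap BD_{2^k}}\ell$. Since $D_R\subset2^sD_{R/2}$, Lemma 6(b) gives
$$2^{-k\alpha/2}L_k\le2^{-\alpha/2}\cdot2^{-(k-1)\alpha/2}L_{k-1}+Ce_k^{1/2}$$
for all $k$ greater than some constant $k_0$. The annuli have bounded overlap, so Young's inequality, Lemma 7(b) and (4) give
$$\sum_{k\ge0}2^{-k\alpha}L_k^2\le C\Big(L_{k_0}^2+\sum_ke_k\Big)\le C\mu[\ell^2].$$
Finally, $\max_{|g|\le2^k}\ell\le L_k+\max_{\mathcal X}\ell$. With (4), this proves (11). ∎

## 8. Proof of Corollary 4

**(a) and (b).** Let $\mu'$ be the probability measure proportional to $\min(\mu,\mu_\alpha)$. It is symmetric, has the same support as $\mu$, and satisfies $(\mathcal L_\alpha)$. Also $\mathcal E_\mu\ge c\,\mathcal E_{\mu'}$.

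If $\alpha<2$, then $\mu'$ satisfies (U) and (ND) with $r(t)=t^{1/\alpha}$.

If $\alpha=2$, then $\mu'[\min(1,|\cdot|^2/R^2)]\le CR^{-2}\log R$. By Lemma 16, each set $M_k$ with $k$ large and $A^k\le R$ contributes at least $cR^{-2}$ to $\mu'[\min(1,|\cdot|_\chi^2/R^2)]$. These sets have bounded overlap. So (U) and (ND) hold with $r(t)=\sqrt{t(1+\log t)}$.

In both cases, apply Theorem 2 to $\mu'$ and then Lemma 12(i) to $\mu$. If $\mu\le C\mu_2$, then Theorem 2 applies to $\mu$ itself, which gives the sharpness in (b).

Our standing assumption that the support generates $G$ loses nothing compared with [SZ1]. Under $(\mathcal L_\alpha)$, the subgroup generated by the support contains at least $cR^d$ points of the ball of radius $R$, for large $R$. If it has $k$ distinct cosets, then $kcR^d\le C(R+C_k)^d$. So it has finite index, and we may replace $G$ by it.

**(c)** In the first class, (U) is assumed and (ND) follows from Lemma 16. If $M_k$ is a large ball, then $M_kM_k^{-1}$ contains a conjugate of a generating set. So $\mu$ is aperiodic.

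In the second class, $\mu(e)>0$, and (U) follows from $|s_1^{a_1}\cdots s_k^{a_k}|\le C\|a\|$. Since $G$ is nilpotent, it acts unipotently on $\mathfrak n/\mathfrak n^2$. This action factors through the finite group $G/N$, so it is trivial. Thus $T=I\pi$ on $N$, and the vectors $T(s_i)$ span $(\mathfrak n^2)^\perp$.

For $g=s_1^{a_1}\cdots s_k^{a_k}$, we have
$$I|g|_\chi\ge|\chi(T(g))|=\Big|\sum_ia_i\chi(T(s_i))\Big|.$$
Uniformly in $\chi$, the right side is at least $cR$ for a positive proportion of the vectors $a$ with $\|a\|\le R$. This gives (ND).

**(d)** Pass to the quotient by the finite torsion subgroup. Equivalence of Dirichlet forms is preserved, as one sees by lifting functions. The quasi-norms change by bounded factors outside a finite set. So we may assume $G=N$.

By Proposition 15 and Lemma 13, $V$ is doubling for $\mu_{S,\alpha}$, and
$$K_t\approx P_t:=\mathcal H(\{t^{1/\alpha_i}s_i\}).$$
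Here we used $\sqrt t\,\mathbb B\subset CP_t$, which holds because $S$ generates and $\alpha_i<2$. We have $\sqrt2P_t\subset P_{2t}\subset CP_t$. So Theorem 1(c) gives
$$\rho_{\mu_{S,\alpha}}(x)\asymp\inf\{t\ge1:x\in P_t\}\qquad(x\ne e).$$

We claim that the right side is comparable to $\|x\|_{S,\alpha}$. If $\|x\|_{S,\alpha}\le t$, then $x$ is a product of elements of $P_t$ whose norms have bounded sum. Splitting the product into boundedly many blocks, (1) and (3) give $x\in CP_t\subset P_{C't}$.

Conversely, the set $\{s_i^{\lfloor t^{1/\alpha_i}\rfloor}\}$ $2$-spans $P_t$. Let $x\in N\cap P_t$. Apply Lemma 6(b), with a large fixed $B$, successively at the scales $t,t/2,t/4,\dots$, down to a bounded scale. This writes $x$ as a word using each $s_i^{\pm1}$ at most
$$C+C\sum_{k\ge0}(2^{-k}t)^{1/\alpha_i}\le C't^{1/\alpha_i}$$
times. The claim follows.

Thus $\rho_{\mu_{S,\alpha}}\asymp\|\cdot\|_{S,\alpha}$. Equivalent Dirichlet forms have equivalent functions $\rho$, which proves (d). ∎
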